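\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\homo}{{\mathrm H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Zero surgery and the embedding of infinite cyclic covers of genus 1 knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the infinite cyclic cover of a non-fibred genus 1 knot embeds in $\mathbb S^3$. Jiang, Ni, Wang and Zhou proved that it then has an embedding for which the deck transformation extends over $\mathbb S^3$, and that only two Alexander modules are possible, with polynomials $1$ and $2t^2-5t+2$. They also showed that each case occurs infinitely often.

We give a simpler proof of these results. Beyond textbook topology it uses only Haken's finiteness theorem and Gabai's theorem on zero surgery, both of which the original proof also uses. The Freedman--Freedman finiteness theorem, Gabai's theorem on surgery in solid tori, the orbifold theorem and Gromov volume are no longer needed.

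\vskip 0.2 true cm

{\it Keywords:} Infinite cyclic cover; Zero surgery; Genus 1 knot.

{\it MSC:} 57K10, 57K30, 57M10
\end{abstract}

\begin{center}{\bf \S 1. Introduction}\end{center}

Throughout, manifolds are orientable and homology has integer coefficients. Embeddings are taken to be smooth, as they may be in dimension three. Alexander polynomials are defined up to units of $\Lambda=\mathbb Z[t,t^{-1}]$. For a knot $k\subset\mathbb S^3$ we write $E(k)$ for its exterior, $\widetilde E(k)$ for the infinite cyclic cover of $E(k)$, and $E(k,0)$ for the result of zero surgery.

When $k$ is fibred, $\widetilde E(k)$ is a thickened Seifert surface, and so it can be found inside $\mathbb S^3$. The following question is attributed to Stallings in \cite{JNWZ}.

{\bf Question.} {\it For which other knots can $\widetilde E(k)$ be found inside $\mathbb S^3$?}

{\bf Definition 1.1} (\cite{JNWZ}) A knot $k$ has {\it Property $IE$} if there is an embedding $\widetilde E(k)\subset\mathbb S^3$. It has {\it Property $DIE$} if, for some such embedding, a generating deck transformation is the restriction of a homeomorphism of $\mathbb S^3$.

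The main theorem of Jiang, Ni, Wang and Zhou \cite[Theorem 3.4]{JNWZ} concerns non-fibred genus 1 knots with Property $IE$. It says that their exteriors are built from nested unknotted solid tori, so that they have Property $DIE$, and it determines their Alexander modules. Later Gordon \cite{Go2} and Yang \cite{Y} found knots for which $\widetilde E(k)$ embeds in no compact 3-manifold. We know of no proof of the main theorem other than the original one.

We reprove the theorem in full as Theorem 3.5 below. Two substantial results are quoted.

{\bf Theorem A} (Gabai \cite[Corollaries 8.3 and 8.19]{G1}) {\it Let $K$ be a knot in $\mathbb S^3$.

(1) If $K$ is non-trivial, then $E(K,0)$ is irreducible.

(2) If $E(K,0)$ is a torus bundle over the circle, then $K$ is a fibred knot of genus $1$, that is, a trefoil or the figure-eight knot.}

In case (1) every non-separating torus in $E(K,0)$ is incompressible, because a compression would produce a non-separating sphere.

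{\bf Theorem B} (Haken, see \cite[Chapter 13]{H}) {\it For each compact irreducible 3-manifold $M$ there is an integer $h(M)$ with the following property. If $M$ is cut along finitely many disjoint incompressible tori, then at most $h(M)$ of the pieces are different from $T^2\times I$.}

This is the usual bound on the number of non-parallel tori, since a parallel copy only adds a piece $T^2\times I$.

The paper is arranged as follows.

In \S 2.1 we reduce Property $DIE$ to a condition on two Dehn fillings. In \S 2.2 we check this condition for Seifert surfaces built on a Hopf link, and obtain infinitely many examples for each of the two polynomials. The examples in \cite{JNWZ} required the orbifold theorem, Gromov volume and the hyperbolicity of two links. Nothing in \S 3 depends on \S 2.2.

In \S 3 we prove the main theorem. The simplification comes from applying Theorem A to two auxiliary knots as well as to $k$. The first is a circle on the boundary of the embedded cover. It lets us embed the whole infinite cyclic cover of $E(k,0)$ in $\mathbb S^3$ at once, whereas \cite{JNWZ} caps off a finite portion by means of the Freedman--Freedman theorem \cite{FF}. The second is a satellite of the trefoil, which disposes of winding number 1. Winding number 0 needs only linear algebra. For both of these winding numbers, \cite{JNWZ} appeals to Gabai's theorem on surgery in solid tori \cite{G2}.

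{\bf Comments.}

1. Several ideas are kept from \cite{JNWZ}: the construction recalled in \S 2.1, the passage to capped-off Seifert surfaces, the use of Haken finiteness to find solid tori, divisibility for winding number at least 2, and the final computation of the Alexander module.

2. Lemma 3.3 is a special case of the theorem of \cite{G2}; only its proof is offered as new. That proof uses the classical relation between surgeries on a satellite and on its companion \cite{Go1}. The manifold $W'$ appearing in it is the exterior of a dualizable pattern, a notion going back to Brakes \cite{B}; see also \cite{MP}.

3. Some input like Theorem A(2) is unavoidable, because the main theorem contains its genus 1 case. Indeed, if $k$ has genus 1 and $E(k,0)$ is a torus bundle, then $\widetilde E(k)\subset T^2\times\mathbb R\subset\mathbb S^3$ and $\Delta_k$ is monic of degree 2. The main theorem then forces $k$ to be fibred.

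4. We do not revisit the applications to knot tables in \cite{JNWZ}, nor its last two sections.

\begin{center}{\bf \S 2. Hopf links yield infinitely many knots with Property $DIE$}\end{center}

{\bf \S 2.1. Two solid torus fillings are enough}

We first recall the construction of \cite[\S 2.1]{JNWZ}. Let $P\subset\mathbb S^3$ be an unknotted solid torus, and let $f$ be a homeomorphism of $\mathbb S^3$ with $f(P)\subset\Int P$. From $P-\Int f(P)$ remove a tunnel joining a disk $D\subset\partial P$ to $f(D)$, and call the result $X^*$. Gluing $\partial P-\Int D$ to its image by $f$ gives a manifold $X^*/f$. It has the infinite cyclic cover $\bigcup_{n\in\mathbb Z}f^n(X^*)\subset\mathbb S^3$, with deck transformation $f$.

If $E(k)\cong X^*/f$, we say that $E(k)$ {\it comes from nested solid tori}. Such a knot has Property $DIE$. The {\it winding number} of the construction is that of $f(P)$ in $P$.

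The following notation is used for the rest of the paper. Let $S$ be a genus 1 Seifert surface of a knot $k$, and let $T\subset E(k,0)$ be the torus obtained by capping it off. Let $X$ be $E(k)$ cut along $S$, and let $W$ be $E(k,0)$ cut along $T$. Then $\partial X$ contains two copies $S^\pm$ of $S$, and $\partial W$ consists of two copies $T^\pm$ of $T$. The manifold $W$ is $X$ with a 2-handle attached along the annulus between $S^-$ and $S^+$.

We have $\homo_1(T)=\homo_1(S)\cong\mathbb Z^2$ and $\homo_1(W)=\homo_1(X)\cong\mathbb Z^2$. The inclusions of $T^\pm$ induce maps
$$i_\pm:\homo_1(T)\to\homo_1(W),$$
which in suitable bases are a Seifert matrix and its transpose. The map $i_+-t\,i_-$ presents the Alexander module $\homo_1(\widetilde E(k))$; see \cite[Chapter 8]{R}. For a primitive class $a\in\homo_1(T)$, let $W^\pm(a)$ be the Dehn filling of $W$ along the slope $a$ on $T^\pm$.

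{\bf Proposition 2.1} {\it Suppose $\homo_1(T)$ has a basis $a,b$ such that $W^-(a)$ and $W^+(b)$ are solid tori and
$$i_+a=u\,i_-a,\qquad i_-b=v\,i_+b\eqno(2.1)$$
for some integers $u,v$. Then $E(k)$ comes from nested solid tori, with winding number $|u|$.}

\begin{proof}
Write $W^-(a)=U\cup W$ and $P=W^+(b)=W\cup V$, where $U$ and $V$ are the filling solid tori. By (2.1), the slope $a$ on $T^+$ is null-homologous in $U\cup W$, so it is the meridian of that solid torus. Likewise $b$ is the meridian of $P$. Thus $U$ and $P$ are solid tori with common boundary $T^-$ whose meridians form a basis. Hence $U\cup P\cong\mathbb S^3$, and $P$ is unknotted in it.

The identification $T^-\to T^+$ takes the meridian of $U$ to that of $U\cup W$, and the meridian of $P$ to that of $V$. It therefore extends to homeomorphisms $U\to U\cup W$ and $P\to V$. Together they form a homeomorphism $f$ of $\mathbb S^3$ with $P-\Int f(P)=W$. Taking the 2-handle of $W$ as the tunnel gives $X^*=X$ and $X^*/f=E(k)$.

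Finally, $i_-a$ generates $\homo_1(P)$, and the core of $V$ represents $i_+a=u\,i_-a$.
\end{proof}

{\bf \S 2.2. Seifert surfaces built on a Hopf link}

Regard $X$ as the exterior of $S\times[-1,1]$ in $\mathbb S^3$. Let $\alpha,\beta$ be simple closed curves on $S$ that cross once, and put $\alpha^\pm=\alpha\times\{\pm1\}$ and $\beta^\pm=\beta\times\{\pm1\}$.

{\bf Proposition 2.2} {\it Suppose that $S$ induces the zero framing on $\alpha$ and on $\beta$, and that $\alpha^-\cup\beta^+$ is a Hopf link, oriented to have linking number $1$. Then $k$ has Property $DIE$, and $\Delta_k(t)=(t-u)(ut-1)$, where $u=\lk(\alpha^+,\beta)$.}

\begin{proof}
The handlebody $S\times[-1,1]$ is a regular neighbourhood of the graph formed by $\alpha^-$, $\beta^+$ (pushed slightly inside) and the vertical arc joining them. So $X$ is the Hopf link exterior $T^2\times I$ with an arc drilled out, and $\alpha^-,\beta^+$ are essential curves on the two boundary tori.

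Thus each of $T^2\times I$ and $W$ is obtained from $X$ by attaching a 2-handle along the boundary of a punctured torus in $\partial X$ that contains $\alpha^-$. In the Dehn filling along $\alpha^-$, this 2-handle cancels the 3-handle of the filling. So both fillings equal $X$ with a single 2-handle attached along $\alpha^-$. A filling of $T^2\times I$ is a solid torus, hence so is $W^-(\alpha)$. The same argument applies to $W^+(\beta)$.

Use the linking numbers with $\alpha$ and $\beta$ as coordinates on $\homo_1(X)$. Then
$$i_-\alpha=(0,1),\quad i_+\alpha=(0,u),\quad i_+\beta=(1,0),\quad i_-\beta=(u,0).$$
This gives $\Delta_k$, and shows that Proposition 2.1 applies.
\end{proof}

{\bf Proposition 2.3} {\it Each of $1$ and $2t^2-5t+2$ is the Alexander polynomial of infinitely many non-fibred genus $1$ knots with Property $DIE$.}

\begin{proof}
Let $J$ be the connected sum of $n\ge1$ trefoils. In the exterior $T^2\times I$ of a Hopf link with linking number 1, tie $J$ as a local knot into a vertical arc. Drag one component of the link along this arc until it crosses the other at a point. Thicken the resulting wedge $\alpha\cup\beta$ to a punctured torus $S$ with zero-framed bands, and let $k=\partial S$.

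Pushing $\alpha$ to one side of $S$, which we call the minus side, restores the Hopf link. Pushing it to the other side changes one crossing. A half twist in the dragged finger reverses the sign of that crossing, so we can arrange either $u=0$ or $u=2$. By Proposition 2.2, $k$ has Property $DIE$ and the desired polynomial.

Now $X=(F\times I)\cup E(J)$, where $F$ is a punctured torus and $\partial F\times I$ is glued to a meridional annulus of $E(J)$. This annulus is incompressible in $X$. It is also $\partial$-incompressible: on one side its boundary circles lie in different components of $F\times\partial I$, and on the other side $\partial E(J)$ is incompressible. A compressing disk for $\partial X$ could therefore be chosen to miss the annulus. It would then compress $F\times\partial I$ in $F\times I$ or $\partial E(J)$ in $E(J)$, which is impossible.

Hence $S$ is incompressible, and the maps $\pi_1E(J)\to\pi_1X\to\pi_1E(k)$ are injective. So $k$ is non-trivial and has genus 1. It is not fibred, since $\Delta_k$ is not monic of degree 2. Finally, $E(J)$ contains $n$ disjoint $\pi_1$-injective trefoil exteriors, so $h(E(k))\ge n$. As $n$ grows we obtain infinitely many different knots.
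\end{proof}

\begin{center}{\bf \S 3. For non-fibred genus 1 knots, $IE$ implies $DIE$}\end{center}

In this section $k$ is a non-fibred genus 1 knot with Property $IE$, and $\widetilde E=\widetilde E(k)$. Theorem A, applied to $k$, gives:
$$\partial W\text{ is incompressible in }W,\quad\text{and}\quad W\not\cong T^2\times I.\eqno(3.1)$$

Write $\partial\widetilde E=S^1\times\mathbb R$, where the lifts of $S$ are bounded by the circles $S^1\times\{n\}$. The infinite cyclic cover of $E(k,0)$ is
$$Z=\widetilde E\cup(D^2\times\mathbb R)=\bigcup_{n\in\mathbb Z}W_n.$$
Here $W_n$ is a copy of $W$, whose boundary tori $T^-$ and $T^+$ are called $T_n$ and $T_{n+1}$. The covering map identifies each $T_n$ with $T$.

{\bf Lemma 3.1} {\it $Z$ embeds in $\mathbb S^3$.}

\begin{proof}
After shrinking $\widetilde E\subset\mathbb S^3$ away from its boundary, we may assume that it has an outer collar. The part of this collar over the annulus $R=S^1\times[-1,1]$ is a solid torus. Let $c$ be its core. Then $\widetilde E\subset E(c)$ and $\widetilde E\cap\partial E(c)=R$.

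Next we squeeze all of $\partial\widetilde E$ into $R$. On an inner collar $S^1\times\mathbb R\times[0,1]$, with the boundary at level $0$, use the map
$$(\theta,s,y)\longmapsto\bigl(\theta,\ s/\sqrt{1+\rho(y)s^2},\ y\bigr),$$
where $\rho\ge0$ is smooth, $\rho(0)=1$, and $\rho=0$ near $1$. Elsewhere use the identity. This re-embeds $\widetilde E$ in $E(c)$ so that
$$\widetilde E\cap\partial E(c)=\partial\widetilde E=\Int R.$$
The lifts of $S$ are now Seifert surfaces of $c$. So the circles $S^1\times\{s\}$ are longitudes of $c$, and they bound parallel meridian disks of the surgery solid torus in $E(c,0)$. Adding these disks gives an embedding $Z\subset E(c,0)$.

Each $T_n$ meets the core of the surgery solid torus once, and so is non-separating. If $c$ were non-trivial, Theorem A(1) would make $E(c,0)$ irreducible and every $T_n$ incompressible. But $T_0,\dots,T_n$ cut off $n$ copies of $W$, which for large $n$ contradicts (3.1) and Theorem B.

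Hence $c$ is trivial and $Z\subset S^2\times S^1$. The torus $T_0$ generates $\homo_2(S^2\times S^1)$. It separates $Z$, so every loop in $Z$ has intersection number zero with it, and is therefore null-homotopic in $S^2\times S^1$. Thus the embedding lifts to $S^2\times\mathbb R\subset\mathbb S^3$.
\end{proof}

Fix an embedding $Z\subset\mathbb S^3$. The torus $T_n$ divides $\mathbb S^3$ into compact manifolds $A_n\supset W_{n-1}$ and $B_n\supset W_n$, and
$$A_{n+1}=A_n\cup W_n,\qquad B_n=W_n\cup B_{n+1}.$$

{\bf Lemma 3.2} {\it $B_n$ and $A_{-n}$ are solid tori for all large $n$.}

\begin{proof}
Each $B_n$ is irreducible, being a submanifold of $\mathbb S^3$ with connected boundary. Suppose $n>0$ and $B_n$ is not a solid torus. Then $T_n$ is incompressible in $B_n$. By (3.1), all of $T_1,\dots,T_n$ are incompressible in $B_0=W_0\cup\dots\cup W_{n-1}\cup B_n$, and $n\le h(B_0)$. The argument for $A_{-n}$ is the same.
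\end{proof}

Since $i_-$ and $i_+$ are given by transposed matrices, we may put
$$w=|\det i_-|=|\det i_+|.$$

{\bf Lemma 3.3} {\it If $w=1$, then on each boundary torus of $W$ at most one filling slope yields a solid torus.}

\begin{proof}
The maps $i_\pm$ are isomorphisms. In this proof we use them to identify both $\homo_1(T^-)$ and $\homo_1(T^+)$ with $\homo_1(W)$. Suppose that two different slopes $r,s$, say on $T^-$, yield solid tori. By homology, the meridians of these solid tori are the slopes $r$ and $s$ on $T^+$, respectively.

Let $W'\to W$ be the finite cover with deck group $\homo_1(W)/\langle r,s\rangle$. Each of $T^\pm$ is covered by a single torus, on which the lifts of $r$ and $s$ form a basis. The cover extends over both fillings, and a finite cover of a solid torus is a solid torus. So filling the minus boundary of $W'$ along $r$, or along $s$, again gives a solid torus with meridian $r$, or $s$.

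Glue a trefoil exterior $C$ to the plus boundary of $W'$, matching its meridian with $r$ and its longitude with $s$. Filling $W'\cup C$ along $r$ gives the meridional filling of $C$, which is $\mathbb S^3$. So $W'\cup C=E(K)$ for some knot $K$. Filling along $s$ gives zero surgery on the trefoil, which is a torus bundle. Its first homology is infinite, so this filling is $E(K,0)$.

By Theorem A(2), $K$ is a trefoil or the figure-eight knot. These are not satellites, so every incompressible torus in $E(K)$ is boundary parallel. The torus $\partial C$ is $\pi_1$-injective in $C$. It is also $\pi_1$-injective in $W'$, because $i_+$ is injective. Hence $W'\cong T^2\times I$.

It follows that $W$ is irreducible. The injection $\pi_1T^+\to\pi_1W$ is onto, since its image contains $\pi_1W'$ and maps onto the deck group. A compact irreducible 3-manifold with a boundary torus that carries its fundamental group isomorphically is $T^2\times I$ \cite[Chapter 10]{H}. This contradicts (3.1).
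\end{proof}

By the Mayer--Vietoris sequence, $\homo_1(T_n)\cong\homo_1(A_n)\oplus\homo_1(B_n)$, and by Alexander duality both summands are infinite cyclic. So $\homo_1(T)=\homo_1(T_n)$ has a basis $a_n,b_n$, unique up to signs, such that $a_n$ vanishes in $A_n$ and generates $\homo_1(B_n)$, while $b_n$ vanishes in $B_n$ and generates $\homo_1(A_n)$.

If $A_n$ is a solid torus, then $a_n$ is its meridian and $A_{n+1}\cong W^-(a_n)$. The corresponding statement holds for $B_n$. Thus Lemma 3.2 gives:
$$W^-(a_{-n})\text{ and }W^+(b_n)\text{ are solid tori for all large }n.\eqno(3.2)$$

Since $A_{n+1}\cup B_n=\mathbb S^3$ and $A_{n+1}\cap B_n=W_n$, we also have
$$\homo_1(W_n)\cong\homo_1(A_{n+1})\oplus\homo_1(B_n).$$
In this splitting $i_+b_{n+1}$ generates the first summand and $i_-a_n$ generates the second, so they form a basis of $\homo_1(W)$. Moreover $i_-b_n$ lies in the first summand and $i_+a_{n+1}$ in the second. Their coefficients are, up to sign, the determinants of $i_-$ and $i_+$. Hence, for all $n\in\mathbb Z$,
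$$i_+a_{n+1}=\pm w\,i_-a_n,\qquad i_-b_n=\pm w\,i_+b_{n+1}.\eqno(3.3)$$

{\bf Proposition 3.4} {\it Up to sign, $a_n$ and $b_n$ do not depend on $n$.}

\begin{proof}
We treat $a_n$. Reversing the direction of $Z$ gives the result for $b_n$.

If $w=0$, then by (3.3) every $a_n$ is a primitive element of $\ker i_+$. This kernel has rank one, since $i_+b_n\ne0$, and we are done.

If $w\ge1$, let $d_n=|\det(a_n,a_{n+1})|$. We must show that every $d_n$ is zero. Taking the determinant of two consecutive instances of (3.3) gives $w\,d_{n+1}=w^3d_n$, so
$$d_{n+1}=w^2d_n\qquad(n\in\mathbb Z).$$
For $w\ge2$, the integer $d_n=w^{2m}d_{n-m}$ is divisible by every power of $w$, so it is zero. For $w=1$, the sequence $d_n$ is constant, and it vanishes for very negative $n$ by (3.2) and Lemma 3.3.
\end{proof}

{\bf Theorem 3.5} (Jiang--Ni--Wang--Zhou) {\it Let $k\subset\mathbb S^3$ be a non-fibred genus $1$ knot with Property $IE$. Then $E(k)$ comes from nested solid tori, and in particular $k$ has Property $DIE$. Furthermore one of the following holds.

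(1) The winding number is $0$, the Alexander module is $0$, and $\Delta_k(t)=1$.

(2) The winding number is $2$, the Alexander module is $\Lambda/(t-2)\oplus\Lambda/(2t-1)$, and $\Delta_k(t)=2t^2-5t+2$.}

\begin{proof}
By Proposition 3.4 we may choose signs so that $a_n=a$ and $b_n=b$ for all $n$. By (3.2), $W^-(a)$ and $W^+(b)$ are solid tori. By (3.3), the equations (2.1) hold with $|u|=|v|=w$. Proposition 2.1 now shows that $E(k)$ comes from nested solid tori, with winding number $w$.

In the bases $a,b$ of $\homo_1(T)$ and $i_-a,\,i_+b$ of $\homo_1(W)$, the map $i_+-t\,i_-$ is diagonal, with entries $u-t$ and $1-vt$. Therefore
$$\homo_1(\widetilde E)\cong\Lambda/(t-u)\oplus\Lambda/(vt-1),\qquad \Delta_k(t)=(t-u)(vt-1).$$
The condition $\Delta_k(1)=\pm1$ forces $u,v\in\{0,2\}$. Hence $u=v=w$, and this number is $0$ or $2$.
\end{proof}

{\bf Corollary 3.6} {\it Each case of Theorem 3.5 is realized by infinitely many knots, and infinitely many non-fibred genus $1$ knots lack Property $IE$.}

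\begin{proof}
The first statement follows from Proposition 2.3. For the second, take the twist knots with Alexander polynomials $mt^2+(1-2m)t+m$, where $m\ge2$.
\end{proof}

\end{document}
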